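\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Open Problem}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Gap vectors, scrolls and Pythagoras numbers of real projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P99, 14N05, 14N25, 52A99}

\begin{abstract}
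Let $X\subseteq\PP^m$ be an irreducible, non-degenerate, totally real variety. Its Pythagoras number $\py(X)$ is the least number of squares that suffices to write every sum of squares of linear forms on $X$. It is known that $\py(X)$ is close to $\dim(X)+1$ when $X$ has small codimension in a real rational normal scroll. We prove the converse: if $\py(X)=\dim(X)+1+s$, then $X$ has codimension less than $200(s+2)^3$ in such a scroll. Nothing is assumed about the degree, the codimension, the singularities or the depth of $X$. The scroll is constructed from the gap vector of $X$, and it follows that the gap vector, the quadratic persistence and the Betti table each determine $s$ up to a polynomial. The exponent $3$ cannot be lowered below $2$, and for $2\times2$ matrices of quadratic forms we prove a version with the optimal exponent $2$. Finally, we determine all gap vectors: there are exactly $2^c$ of them in codimension $c$.
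\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^m$ be a totally real variety of dimension $d$ and codimension $c$, with ideal $I$ and homogeneous coordinate ring $R$. Throughout, varieties are irreducible over $\CC$, and $X$ is non-degenerate. The \emph{Pythagoras number} $\py(X)$ is the least integer $p$ such that every sum of squares of real linear forms is equal in $R_2$ to a sum of $p$ such squares. Hilbert's theorem~\cite{Hilbert} that nonnegative ternary quartics are sums of three squares computes this number for the Veronese surface. Its modern form says that $\py(X)=d+1$ exactly for varieties of minimal degree~\cite{BPSV,BSSV}, which are also the varieties on which all nonnegative quadratic forms are sums of squares~\cite{BSV}. Results of this kind led Blekherman, Iliman, Juhnke-Kubitzke and Velasco~\cite{BIJV} to ask how far the complex geometry of $X$ governs its sums of squares. We show that it governs the Pythagoras number of every variety, up to a polynomial.

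Our tool is the \emph{gap vector} $(g_1,\dots,g_c)$ of~\cite{BIJV}. The entry $g_j$ is the dimension of the cone of nonnegative quadratic forms vanishing at $j$ generic real points of $X$, minus the dimension of the cone of sums of squares vanishing there. Set $g_0=0$, and let $Y_j$ be the projection of $X$ away from $j$ generic points of $X$. The main formula of~\cite{BIJV} is equivalent to
\begin{equation}\label{eq:gap}
g_{j+1}-g_j=c-j-\lambda_j,\qquad\text{where }\ \lambda_j:=\dim I(Y_j)_2-\dim I(Y_{j+1})_2,\quad 0\le j<c.
\end{equation}
It is also shown there that $g_{j+1}-g_j$ takes its largest possible value $c-j$ exactly when $Y_j$ lies on no quadric. The steps of maximal growth therefore form a tail of the gap vector.

\begin{definition}
The \emph{tail length} $t(X)$ is the number of indices $0\le j<c$ with $g_{j+1}-g_j=c-j$. We write $\sigma(X)$ for the least codimension of $X$ in a complex rational normal scroll containing it, and $\sigma_\RR(X)$ for the least codimension in a totally real one. Scrolls may be cones, and $\PP^m$ counts as a scroll.
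\end{definition}

Thus $t(X)=c-\qp(X)$, where the \emph{quadratic persistence} $\qp(X)$ of Blekherman, Sinn, Smith and Velasco~\cite{BSSV} is the least $j$ with $I(Y_j)_2=0$. This formula defines $t(X)$ for complex varieties as well. By~\cite[Theorem 1.3]{BSSV} and~\cite[Theorem 1.1]{BPSV}, respectively, the following two inequalities hold:
\begin{equation}\label{eq:known}
t(X)\ \le\ \py(X)-d-1\ \le\ \sigma_\RR(X).
\end{equation}
To our knowledge, converses have been available only for the first two values of $t(X)$. The equality $t(X)=0$ characterizes varieties of minimal degree~\cite[Theorem 1.4]{BSSV}. The varieties with $t(X)=1$ were classified in the arithmetically Cohen--Macaulay case in~\cite[Theorem 1.5]{BSSV}, and for $c=3$ or $\deg(X)\ge2c+3$ by Han, Jung and Park~\cite{HJP}. We answer the following questions:
\begin{itemize}
\item Is a small Pythagoras number always explained by a scroll containing $X$?
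\item Does the gap vector bound the Pythagoras number from above, as well as from below?
\item Which integer vectors are gap vectors?
\end{itemize}

We now state the results and say where they are proved. Sections~\S\ref{sec:quadrics} and~\S\ref{sec:degree} contain the two main steps towards the following theorem, and Section~\S\ref{sec:scrolls} completes its proof.

\begin{thm}\label{thm:complex}
Every non-degenerate complex variety $X\subseteq\PP^m$ satisfies $\sigma(X)<100\,(t(X)+2)^3$.
\end{thm}

Its real counterpart is our main result. It shows that the three numbers in~\eqref{eq:known} are bounded by polynomials in one another, uniformly over all varieties.

\begin{thm}\label{thm:main}
Every non-degenerate, totally real variety $X\subseteq\PP^m$ of dimension $d$ satisfies
\[
t(X)\ \le\ \py(X)-d-1\ \le\ \sigma_\RR(X)\ <\ 200\,(t(X)+2)^3 .
\]
In particular, if $\py(X)=d+1+s$, then $X$ has codimension less than $200(s+2)^3$ in a totally real rational normal scroll.
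\end{thm}

In~\cite{BSSV}, the least dimension of a $2$-regular variety containing $X$ is compared with the treewidth of a graph. If projections from points of $X$ are regarded as minors, then Theorem~\ref{thm:complex} is an analogue of the excluded grid theorem of Robertson and Seymour~\cite{RS}, with a polynomial bound.

The Pythagoras number is also controlled by syzygies. Let $\ell(X)$ be the length of the linear strand of $X$, that is, the number of $i\ge1$ with $\operatorname{Tor}_i(R,\RR)_{i+1}\neq0$.

\begin{cor}\label{cor:betti}
Let $X$ be as in Theorem~\ref{thm:main}, and put $s=\py(X)-d-1$.
\begin{enumerate}
\item We have $s<200\,(c-\ell(X)+2)^3$ and $c-\ell(X)<100\,(s+2)^3$.
\item If a totally real variety $X'$ is projectively equivalent to $X$ over $\CC$, then $\py(X')-d-1<200\,(s+2)^3$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:complex} is proved as follows. Shortly before the tail, two consecutive increments of the gap vector must agree. From this coincidence we obtain a space of quadrics that behaves under generic projections like the quadrics of a variety of minimal degree. The scheme it defines may be singular or non-reduced along $X$, so Castelnuovo's inequalities do not bound its degree. We instead enlarge $X$ to a component $Z$ of a locus where the Jacobian rank is small, and we count moduli. The generic projections of a curve section of $Z$ turn out to depend on only $O(t^3)$ parameters, however many points we project from. This forces $Z$ to have nearly minimal degree, and a variety of nearly minimal degree has small codimension in a scroll.

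In Section~\S\ref{sec:sharp} we show that both inequalities in~\eqref{eq:known} can lose a square. In particular, the exponent $3$ in Theorem~\ref{thm:main} cannot be replaced by any number smaller than $2$. The first inequality in~\eqref{eq:known} was known to be strict for $\PP^3\times\PP^3$; see~\cite[Table 1]{BDZ}.

\begin{thm}\label{thm:examples}
The following curves exist.
\begin{enumerate}
\item For every $b\ge1$, a totally real rational curve $X$ with $\py(X)\ge b$ and $t(X)<2\sqrt b$.
\item For every $m\ge2$, a totally real rational curve $X\subseteq\PP^m$ with $\sigma(X)=m-1$, $\py(X)^2\le12m+2$ and $\py(X\times\PP^1)^2\le36m+6$.
\end{enumerate}
\end{thm}

Here $X\times\PP^1$ carries the Segre embedding, so its quadratic forms are the symmetric $2\times2$ matrices with entries in $R_2$. For such matrices we obtain the exponent $2$, which is optimal by Theorem~\ref{thm:examples}(2).

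\begin{thm}\label{thm:matrix}
Every non-degenerate, totally real variety $X$ lies on a complex rational normal scroll of dimension at most $2\py(X\times\PP^1)^2$.
\end{thm}

Finally, Section~\S\ref{sec:possible} solves the problem, posed in~\cite{BIJV}, of describing all gap vectors. The condition below is known to be necessary (see~\cite[Section 3]{BSSV}), and we prove that it is sufficient.

\begin{thm}\label{thm:possible}
An integer vector $(g_1,\dots,g_c)$ is the gap vector of a non-degenerate, totally real variety of codimension $c$ if and only if the numbers $\lambda_j=c-j-(g_{j+1}-g_j)$ satisfy
\[
c\ge\lambda_0>\lambda_1>\dots>\lambda_{q-1}>0\quad\text{and}\quad\lambda_q=\dots=\lambda_{c-1}=0
\]
for some $0\le q\le c$. Hence there are exactly $2^c$ gap vectors in codimension $c$.
\end{thm}

We have not been able to close the gap between the exponents $2$ and $3$.

\begin{question}
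Is there a constant $A$ such that $\sigma(X)\le A\,(t(X)+1)^2$ for all non-degenerate varieties $X$?
\end{question}

\section{Quadrics on generic projections}\label{sec:quadrics}

In this section and the next we work over $\CC$. Let $W$ be the space of linear forms on $\PP^m$, and let $W_\Gamma$ be the subspace of forms vanishing on a finite set $\Gamma$. We fix a vector representing each point, and we view a quadric $Q\in\Sym^2W$ as a symmetric bilinear form. Then $Q(x,-)\in W$ is half the differential of $Q$ at $x$.

\begin{definition}
For a subspace $B\subseteq I(X)_2$, a point $x$ and a finite set $\Gamma\subseteq X$, put
\[
B(x):=\{Q(x,-):Q\in B\},\qquad B_\Gamma:=\{Q\in B: Q(p,-)=0\text{ for all }p\in\Gamma\}=B\cap\Sym^2W_\Gamma .
\]
Let $\lambda_j(B,X):=\dim B_\Gamma(x)$, where $(\Gamma,x)\in X^j\times X$ is generic.
\end{definition}

The map $Q\mapsto Q(x,-)$ on $B_\Gamma$ has kernel $B_{\Gamma\cup\{x\}}$. Therefore, for generic $\Gamma$ of cardinality $j$,
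\begin{equation}\label{eq:dimB}
\dim B_\Gamma=\dim B-\sum_{i<j}\lambda_i(B,X).
\end{equation}
For $B=I(X)_2$ we have $B_\Gamma=I(Y_j)_2$, so $\lambda_j(B,X)$ is the number $\lambda_j$ of~\eqref{eq:gap}. The next lemma is essentially contained in~\cite{BIJV} and~\cite[Section 3]{BSSV}.

\begin{lemma}\label{lem:strict}
We have $\lambda_0(B,X)\le\codim(X)$. The sequence $\lambda_j(B,X)$ decreases strictly until it reaches zero, and then stays there.
\end{lemma}

\begin{proof}
The forms in $B(x)$ vanish on the embedded tangent space of $X$ at $x$, which gives the first claim. By symmetry of the bilinear forms,
\begin{equation}\label{eq:incl}
B_{\Gamma\cup\{p\}}(x)\subseteq B_\Gamma(x)\cap W_p .
\end{equation}
Since $X$ is non-degenerate, a nonzero space of linear forms does not vanish at a generic point $p\in X$.
\end{proof}

\begin{definition}
Let $j\ge0$ and $\rho\ge j+2$. A subspace $B\subseteq I(X)_2$ is \emph{$(\rho,j)$-tight on $X$} if $\lambda_i(B,X)=\rho-i$ for $0\le i\le j$. Its \emph{rank locus} is the closed set
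\[
L(B,\rho):=\{z\in\PP^m:\ \text{all quadrics of $B$ vanish at $z$, and }\dim B(z)\le\rho\}.
\]
\end{definition}

The rank locus of a tight space contains $X$. We now show that two equal consecutive increments of the gap vector produce a tight space. The argument is in the spirit of the stationarity arguments used for secant varieties, as in~\cite{Adl}.

\begin{lemma}\label{lem:descent}
Suppose that $\lambda_j=\delta\ge2$ and $\lambda_{j+1}=\delta-1$. Then some subspace of $I(X)_2$ is $(j+\delta,j)$-tight on $X$.
\end{lemma}

\begin{proof}
Put $K=I(X)_2$ and $\rho=j+\delta$. Choose a generic point $x\in X$ and a generic set $\Theta\subseteq X$ of cardinality $\rho$. For each $j$-element subset $\Gamma\subseteq\Theta$, the space $K_\Gamma(x)\subseteq W_\Gamma$ has dimension $\delta$, and the $\delta$ points of $\Theta\setminus\Gamma$ impose independent conditions on it. It therefore has a unique basis $\{a(\Gamma,p):p\in\Theta\setminus\Gamma\}$ in which $a(\Gamma,p)$ equals $1$ at $p$ and vanishes on $\Theta\setminus\{p\}$.

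We claim that $a(\Gamma,p)$ does not depend on $\Gamma$. Let $\Gamma,\Gamma'$ be $j$-element subsets of $\Theta\setminus\{p\}$ with $\Gamma\cup\Gamma'=\Gamma\cup\{q\}$ for some $q\notin\Gamma$. Since $\lambda_{j+1}=\delta-1$, the inclusion~\eqref{eq:incl} is an equality, and so
\[
a(\Gamma,p)\in K_\Gamma(x)\cap W_q=K_{\Gamma\cup\Gamma'}(x)\subseteq K_{\Gamma'}(x).
\]
By uniqueness, $a(\Gamma,p)=a(\Gamma',p)$. Any two $j$-element subsets of $\Theta\setminus\{p\}$ are connected by such exchanges, which proves the claim.

Write $a_p$ for the common value, and let $U$ be the $\rho$-dimensional span of the $a_p$. Fix $z\in\Theta$. Because $\delta\ge2$, for every $p\in\Theta$ there is a $j$-element subset of $\Theta$ avoiding both $p$ and $z$. Hence
\[
U=\sum_{\Gamma\subseteq\Theta\setminus\{z\},\ |\Gamma|=j}K_\Gamma(x).
\]
The right-hand side does not involve $z$. Thus, for fixed $x$, the rational map $\Theta\mapsto U$ is independent of each of its $\rho$ arguments. It is therefore constant, and we call its value $U_x$.

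Let $\Omega\subseteq X^j$ be the open set on which $\dim K_\Gamma$ is minimal, and put $B=\sum_{\Gamma\in\Omega}K_\Gamma$. The spaces $K_\Gamma$ form a vector bundle on $\Omega$, so the inclusion $K_\Gamma(x)\subseteq U_x$ extends from generic $\Gamma$ to all $\Gamma\in\Omega$. This gives $\lambda_0(B,X)\le\rho$. Also $B_\Gamma=K_\Gamma$ for $\Gamma\in\Omega$, so $\lambda_j(B,X)=\rho-j$. Lemma~\ref{lem:strict} now forces $\lambda_i(B,X)=\rho-i$ for all $i\le j$.
\end{proof}

\begin{lemma}\label{lem:exists}
Let $t=t(X)$ and assume $c\ge2t+2$. Then there is a $(\rho,j)$-tight space on $X$ with $j\ge c-2t-2$.
\end{lemma}

\begin{proof}
We have $\lambda_i>0$ for $0\le i\le c-t-1$. By Lemma~\ref{lem:strict}, the numbers $c-i-\lambda_i$ are nonnegative and weakly increasing in this range, and the last one is at most $t$. So two consecutive numbers among the last $t+2$ are equal. This means that $\lambda_{j+1}=\lambda_j-1\ge1$ for some $j\ge c-2t-2$, and Lemma~\ref{lem:descent} applies.
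\end{proof}

Tightness survives when we enlarge $X$ inside the rank locus and then cut down to a curve.

\begin{lemma}\label{lem:section}
Let $B$ be $(\rho,j)$-tight on $X$, and let $Z$ be an irreducible component of $L(B,\rho)$ containing $X$. Let $\Pi$ be a generic linear space of dimension $\codim(Z)+1$, let $C=Z\cap\Pi$, and let $\bar B$ be the restriction of $B$ to $\Pi$. Then $\codim(Z)\ge\rho$, the space $\bar B$ is $(\rho,j)$-tight on $C$, and $C$ is an irreducible component of $L(\bar B,\rho)$.
\end{lemma}

\begin{proof}
Since $\lambda_0(B,Z)\le\rho$, Lemma~\ref{lem:strict} gives $\lambda_i(B,Z)\le\rho-i$ for $i\le j$. By semicontinuity, $\dim B_\Gamma$ for $j+1$ generic points of $Z$ is at most its value for $j+1$ generic points of $X$. By~\eqref{eq:dimB}, all the preceding inequalities are equalities. Hence $B$ is tight on $Z$, and $\rho\le\codim(Z)$.

By Bertini's theorem, $C$ is an irreducible non-degenerate curve in $\Pi$. Partition the zero set of $B$ into finitely many smooth locally closed subsets. The generic space $\Pi$ is transverse to each of them. If $z\in\Pi$ lies on one of these subsets, then $B(z)$ vanishes on its tangent space at $z$, and this tangent space spans $\PP^m$ together with $\Pi$. Therefore restriction is an isomorphism $B(z)\to\bar B(z)$.

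It follows that $L(\bar B,\rho)=L(B,\rho)\cap\Pi$. The curve $C$ is a component of this set, because for generic $\Pi$ it lies in no other component of $L(B,\rho)$. It also follows that $\bar B_\Gamma$ is the restriction of $B_\Gamma$ for $\Gamma\subseteq C$, and that $\dim\bar B_\Gamma(x)=\dim B_\Gamma(x)$ for $x\in C$. Finally, since $j+1\le\dim\Pi$, a generic $(j+1)$-tuple on a generic section $C$ is a generic $(j+1)$-tuple on $Z$. So $\bar B$ is tight on $C$.
\end{proof}

\section{Moduli of projections and degrees of rank loci}\label{sec:degree}

This section proves that the curve of Lemma~\ref{lem:section} has nearly minimal degree. The scheme defined by the quadrics is allowed to be arbitrarily singular along the curve.

\begin{thm}\label{thm:degree}
Let $C\subseteq\PP^r$ be a non-degenerate irreducible curve. Let $B$ be $(\rho,j)$-tight on $C$, and assume that $C$ is an irreducible component of $L(B,\rho)$. Put $k=r+1-j$ and $M=2k^3$. If $j>2M+k+4$, then
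\[
\deg(C)\le r+2M+6 .
\]
\end{thm}

We keep these hypotheses for the whole section, and $W$ now denotes the linear forms on $\PP^r$. Put $\delta=\rho-j$. Since $\rho\le r-1$, we have $k\ge\delta+2\ge4$.

Let $F_0\subseteq\CC$ be a countable algebraically closed field over which $C$ is defined. Choose a very general set $\Gamma$ of $j$ points of $C$. In particular, its points generate a field of transcendence degree $j$ over $F_0$. Choose a basis $f_1,\dots,f_k$ of $V:=W_\Gamma$. For $p\in\Gamma$, choose $e_p\in W$ equal to $1$ at $p$ and to $0$ on $\Gamma\setminus\{p\}$. The $f_i$ and the $e_p$ are coordinates on $\PP^r$.

Let $Y\subseteq\PP^{k-1}$ be the image of $C$ under $\pi=(f_1:\dots:f_k)$. By the general position theorem~\cite[Chapter III, \S1]{ACGH}, the base divisor of $V$ on the normalization $\widetilde C$ is exactly $\Gamma$, and $\pi\colon\widetilde C\to Y$ is birational. Thus
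\begin{equation}\label{eq:degY}
\deg(C)=\deg(Y)+j .
\end{equation}

We first show that $B$ is spanned by quadrics in few variables.

\begin{lemma}\label{lem:span}
The space $B$ is the sum of its subspaces $B_{\Gamma\setminus\{p,q\}}$, where $p,q\in\Gamma$ are distinct.
\end{lemma}

\begin{proof}
The space $B_{\Gamma\setminus\{p,q\}}(p)$ is nonzero and $q$ is generic, so there is $Q_{pq}\in B_{\Gamma\setminus\{p,q\}}$ with $Q_{pq}(p,q)\ne0$. This bilinear form vanishes on every other pair of points of $\Gamma$. The forms in $B_{\Gamma\setminus\{p\}}$ vanish on all pairs of points of $\Gamma$. The subspaces $B_{\Gamma\setminus\{p\}}/B_\Gamma$ of $B/B_\Gamma$ have dimension $\delta+1$, and the maps $Q\mapsto Q(p,-)$ show that their sum is direct. Together with the $Q_{pq}$, they therefore span a subspace of dimension
\[
j(\delta+1)+\binom j2=\sum_{i<j}(\rho-i).
\]
By~\eqref{eq:dimB}, this is the dimension of $B/B_\Gamma$.
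\end{proof}

The next lemma is the key step. The curve $Y$ is constructed from $j$ independent parameters, but it depends on at most $M$ of them.

\begin{lemma}\label{lem:moduli}
The curve $Y\subseteq\PP^{k-1}$ is defined over an algebraically closed field $F$, with $F_0\subseteq F\subseteq\CC$, of transcendence degree at most $M$ over $F_0$.
\end{lemma}

\begin{proof}
We begin by eliminating the variables $e_p$. For each $p\in\Gamma$ choose $Q_p\in B_{\Gamma\setminus\{p\}}$ outside $B_\Gamma$. Since $Q_p$ vanishes at $p$, it has the form
\[
Q_p=v_pe_p-u_p,\qquad 0\ne v_p\in V,\quad u_p\in\Sym^2V .
\]
Let $\mathcal U\subseteq\PP^{k-1}$ be the open set where no $v_p$ vanishes. It meets $Y$, because $Y$ is non-degenerate. The formulas $e_p=u_p/v_p$ define a section $s\colon\mathcal U\to\PP^r$ of $\pi$. This section is an isomorphism onto the common zero set of the $Q_p$ in $\pi^{-1}(\mathcal U)$.

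Call a quadric $Q$ \emph{short} if it lies in some $B_{\Gamma\setminus\{p,q\}}$. Substituting $e_p=u_p/v_p$ and $e_q=u_q/v_q$ into $Q$ gives a homogeneous rational function $G_Q$ of $f_1,\dots,f_k$, regular on the cone over $\mathcal U$. It is defined over the field generated by the coefficients of $Q$, $Q_p$ and $Q_q$. We call these coefficients the \emph{parameters} of $Q$. Their number is at most
\[
\mu:=3\binom{k+1}2+4k+1 .
\]

On affine cones, the kernel of the pull-back of covectors by $s$ is spanned by the $j$ independent differentials $dQ_p$. Lemma~\ref{lem:span} therefore shows that $L':=s^{-1}(L(B,\rho))$ is the set of points $y\in\mathcal U$ at which all the $G_Q$ vanish and their differentials span a space of dimension at most $\delta$. Since $s$ identifies $L'$ with $L(B,\rho)\cap\pi^{-1}(\mathcal U)$, the curve $Y\cap\mathcal U$ is an irreducible component of $L'$. At its generic point the differentials span a space of dimension exactly $\delta$. Choose $\delta$ short quadrics whose functions $G_1,\dots,G_\delta$ have independent differentials there.

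For an algebraically closed field $F\subseteq\CC$, let $Y_F$ be the smallest closed subset of $\PP^{k-1}$ that contains $Y$ and is defined over $F$. It is irreducible, because its components are also defined over $F$. Start with the algebraic closure $F$ of the field generated over $F_0$ by the parameters of the $\delta$ chosen quadrics. Then $G_1,\dots,G_\delta$ vanish on $Y_F\cap\mathcal U$, and their differentials are independent at a generic point of $Y_F$. Hence $\dim Y_F\le k-1-\delta$.

Suppose $Y_F\ne Y$. Then $Y_F\cap\mathcal U$ is not contained in $L'$, because $Y\cap\mathcal U$ is a component of $L'$. So there is a short quadric $Q$ such that at least one of
\[
G_Q\qquad\text{and}\qquad dG_1\wedge\dots\wedge dG_\delta\wedge dG_Q
\]
is nonzero at a generic point of $Y_F$. Both vanish at all points of $Y\cap\mathcal U$. Adjoin the parameters of $Q$ to $F$, and let $F'$ be the algebraic closure of the resulting field. Clearing denominators, we obtain a form defined over $F'$ that vanishes on $Y$ but not on $Y_F$. Thus $\dim Y_{F'}<\dim Y_F$, and we replace $F$ by $F'$.

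After at most $k-2-\delta$ such steps we reach $Y_F=Y$. In total we have adjoined the parameters of at most $k-2$ short quadrics, and
\[
(k-2)\mu=\tfrac12(3k^3+5k^2-20k-4)\le2k^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $F$ be as in Lemma~\ref{lem:moduli}. The curves $\widetilde C$ and $Y$ are defined over the algebraically closed field $F$, and they are birational over $\CC$. Hence there is a birational morphism $\widetilde C\to Y$ defined over $F$. It differs from $\pi$ by an automorphism of $\widetilde C$, and $\operatorname{Aut}(\widetilde C)$ has dimension at most $3$. After enlarging $F$, we may therefore assume that the rational functions $f_i/f_1$ on $\widetilde C$ are defined over $F$, and that $F$ has transcendence degree at most $M+3$ over $F_0$.

Regard $W$ as a space of sections of the hyperplane bundle $\mathcal L$ on $\widetilde C$, and consider
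\[
A:=\{a\in W:\ a\cdot f_i/f_1\in W\text{ for }i=1,\dots,k\}.
\]
This subspace is defined over $F$, and it contains $f_1$. So the line spanned by $f_1$ is defined over an extension of $F$ generated by $\dim A-1$ elements. The points of $\Gamma$ are zeros of $f_1$, and hence they are algebraic over this extension. Comparing transcendence degrees over $F_0$ gives $j\le(M+3)+(\dim A-1)$, that is,
\[
\dim A\ge j-M-2 .
\]

Write $\operatorname{div}(f_1)=\Gamma+D$, so that $\deg D=\deg(Y)$. For generic $v\in V$, the function $\psi=v/f_1$ has polar divisor $D$. Both $A$ and $\psi A$ lie in $W$, which has dimension $j+k$. Therefore $A':=\{a\in A:\psi a\in A\}$ satisfies
\[
\dim A'\ge2\dim A-(j+k)\ge j-2M-k-4>0 .
\]
If $a\in A'$, then $\psi^2a\in W$ has no poles, so $a$ vanishes on $2D$. By~\eqref{eq:degY}, the line bundle $\mathcal L(-2D)$ has degree $j-\deg(Y)$. As it has nonzero sections, we get $\dim A'\le j-\deg(Y)+1$. The two estimates give $\deg(Y)\le2M+k+5$, and so $\deg(C)\le j+k+2M+5=r+2M+6$.
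\end{proof}

\section{Scrolls and Pythagoras numbers}\label{sec:scrolls}

We use the determinantal description of scrolls~\cite{EH}. A rational normal scroll of codimension $n-1\ge1$ is the zero set of the $2\times2$ minors of a $2\times n$ matrix of linear forms in which every nontrivial combination of the rows has linearly independent entries. For a nonconstant rational function $\varphi$ on $X$, put
\[
D(\varphi):=\{a\in W:\ \varphi a\in W\},
\]
where the product is taken on $X$. A basis $a_1,\dots,a_n$ of $D(\varphi)$ gives such a matrix, with rows $(a_i)$ and $(\varphi a_i)$, and its minors vanish on $X$. Conversely, if $X$ lies on a scroll, then the ratio of the two rows is a nonconstant function on $X$. Therefore
\begin{equation}\label{eq:sigma}
\sigma(X)=\min\Big\{c,\ \min_\varphi\big(c+1-\dim D(\varphi)\big)\Big\}.
\end{equation}
If $X$ and $\varphi$ are real, then the matrix can be chosen real. The scroll is the union of the linear spaces on which some combination of the rows vanishes, so it is then totally real.

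We first treat varieties of small degree. That these are ruled by linear spaces goes back to Hartshorne~\cite{Hartshorne} for surfaces; compare also Horowitz~\cite{Horowitz}. We include the argument in the form we need.

\begin{prop}\label{prop:small}
Let $Z\subseteq\PP^m$ be a non-degenerate complex variety of degree $\codim(Z)+1+\Delta$. Then $\sigma(Z)\le3\Delta+4$.
\end{prop}

\begin{proof}
Let $n$, $c'$ and $e$ be the dimension, codimension and degree of $Z$. We may assume $c'\ge3\Delta+5$, so that $4\Delta+6\le e<2(c'+1)$. By Clifford's theorem, the hyperplane bundle on the normalization of a generic curve section is nonspecial. By Riemann--Roch, the genus $g$ of this curve is at most $\Delta$. Thus $e\ge4g+6$.

We claim that a generic point of $Z$ lies on exactly one $(n-1)$-plane contained in $Z$. This is trivial for $n=1$. For $n\ge2$, let $S$ be a generic surface section, and let $\widetilde S\to S$ be a resolution that contracts no $(-1)$-curve. Let $H$ and $K$ be the hyperplane class and the canonical class on $\widetilde S$. Since $K\cdot H=2g-2-e<0$, the surface is birationally ruled, and so $K^2\le9$. Hence
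\[
(K+H)^2=K^2+4g-4-e<0,
\]
and $K+H$ is not nef. As $H$ is nef, the cone theorem provides a $K$-negative extremal ray on which $K+H$ is negative. This ray is spanned by a $(-1)$-curve of $H$-degree $0$, by a line of $H$-degree at most $2$ in $\widetilde S=\PP^2$, or by a fiber of $H$-degree $1$ of a $\PP^1$-bundle. The first case is excluded by the choice of $\widetilde S$, and the second by $e\ge6$. So $S$ is covered by lines. Since $S$ is neither a plane nor a quadric, exactly one line passes through its generic point.

Now let $x\in Z$ be generic. The lines of $Z$ through $x$ form a closed subset of the space $\PP^{m-1}$ of all lines through $x$. By the previous paragraph, this subset meets a generic linear space of codimension $n-2$ in exactly one point. It therefore has dimension $n-2$, and its part of that dimension is a single linear space. This proves the claim.

Normalizing the family of these $(n-1)$-planes, we obtain a smooth projective curve $T$, a vector bundle $E$ of rank $n$ generated by $W\subseteq H^0(T,E)$, and a birational morphism $\PP(E)\to Z$. The curve $T$ has genus $g$, and $\deg E=e$. Let $E'\subseteq E$ be the part of the Harder--Narasimhan filtration with slopes greater than $2g-2$, and put $E''=E/E'$. Since $E$ is globally generated, the slopes of $E''$ lie in $[0,2g-2]$. Clifford's theorem for semistable bundles~\cite[Theorem 2.1]{BGN} bounds the number of independent sections of each graded piece by half its degree plus its rank. (For $g=1$ the only slope is $0$, where this is immediate.) Thus
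\[
2h^0(E'')\le\deg E''+2\rk E''.
\]
Let $\varphi$ be a nonconstant function on $T$ whose polar divisor $P$ has degree at most $g+1$. Since $H^1(E'(P))=0$, Riemann--Roch gives
\[
h^0(E'(P))\le\deg E'+2\rk E'.
\]
If $W''$ is a complement of $H^0(E')$ in $H^0(E)$, then $\dim W''\le h^0(E'')$ and
\[
W+\varphi W\subseteq H^0(E'(P))+W''+\varphi W''.
\]
So $\dim(W+\varphi W)\le e+2n$. It follows that $\dim D(\varphi)\ge2(m+1)-e-2n=c'+1-\Delta$, and~\eqref{eq:sigma} gives $\sigma(Z)\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Put $t=t(X)$. Since $\sigma(X)\le c$, we may assume $c\ge2t+2$. By Lemma~\ref{lem:exists}, there is a $(\rho,j)$-tight space on $X$ with $c-j\le2t+2$. Let $Z$ and $C$ be as in Lemma~\ref{lem:section}, and let $c'=\codim(Z)$. Then $j+2\le c'\le c$, so $X$ has codimension at most $2t$ in $Z$. The curve $C$ spans a projective space of dimension $r=c'+1$. In the notation of Theorem~\ref{thm:degree},
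\[
k=c'+2-j\le2t+4,\qquad M\le16(t+2)^3 .
\]
If $j\le2M+k+4$, then
\[
\sigma(X)\le c\le j+2t+2\le32(t+2)^3+4t+10 .
\]
Otherwise, Theorem~\ref{thm:degree} gives $\deg(Z)=\deg(C)\le c'+1+(2M+6)$. By Proposition~\ref{prop:small},
\[
\sigma(X)\le2t+\sigma(Z)\le2t+6M+22\le96(t+2)^3+2t+22 .
\]
Both bounds are smaller than $100(t+2)^3$.
\end{proof}

It remains to replace the complex scroll by a real one.

\begin{lemma}\label{lem:real}
If $X$ is totally real, then $\sigma_\RR(X)\le2\sigma(X)+1$.
\end{lemma}

\begin{proof}
We may assume $\sigma:=\sigma(X)<c$. Choose $\varphi$ with $\dim D(\varphi)=c+1-\sigma$, and a smooth real point $x\in X$ at which $\varphi$ is regular. Put $\psi=1/(\varphi-\varphi(x))$. The space $N:=D(\psi)=(\varphi-\varphi(x))D(\varphi)$ also has dimension $c+1-\sigma$. Its elements vanish at $x$, and their differentials along $X$ at $x$ are multiples of $d\varphi$.

Taking first-order jets at $x$ maps $W$ onto a space of dimension $d+1$, with kernel of dimension $c$. The image of $N+\overline N$ has dimension at most $2$. Hence $\dim(N+\overline N)\le c+2$, and $\dim(N\cap\overline N)\ge c-2\sigma$. Both real functions $\psi+\overline\psi$ and $i(\psi-\overline\psi)$ multiply $N\cap\overline N$ into $W$, and at least one of them is nonconstant. Therefore $\sigma_\RR(X)\le c+1-(c-2\sigma)$.
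\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two inequalities are~\eqref{eq:known}. The third follows from Theorem~\ref{thm:complex} and Lemma~\ref{lem:real}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
$(1)$ By~\cite[Theorem 1.2]{BSSV} we have $\ell(X)\le\qp(X)$. The linear strand of a scroll has length equal to its codimension, and it injects into the linear strand of every non-degenerate subvariety. Hence $t(X)\le c-\ell(X)\le\sigma(X)$. Now apply Theorems~\ref{thm:complex} and~\ref{thm:main}.

$(2)$ We have $t(X')=t(X)\le s$, and Theorem~\ref{thm:main} applies to $X'$.
\end{proof}

\subsection{Sharpness and matrices of quadratic forms}\label{sec:sharp}

The examples below are projections of rational normal curves. The first is built around a form with an essentially unique representation as a sum of squares, and the second is generic.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
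$(1)$ Choose $N\ge3$ vectors $u_1,\dots,u_N\in\RR^b$ such that the matrices $u_iu_i^T$ span all symmetric matrices. After a linear change of coordinates, $\sum_iu_iu_i^T$ is the identity. Choose distinct real numbers $z_1,\dots,z_N,w_1,\dots,w_b$. A real polynomial $f$ of degree at most $N+b-1$ is freely determined by its values at these numbers. Write $a(f)=(f(w_1),\dots,f(w_b))$, and consider the following spaces of such polynomials:
\[
W_\RR=\Big\{f:\ a(f)=\sum_if(z_i)u_i\Big\},\qquad U=\{f:\ f(z_i)=\langle u_i,a(f)\rangle\text{ for all }i\}.
\]
Then $\dim W_\RR=N$, $\dim U=b$ and $U\subseteq W_\RR$. Let $X\subseteq\PP^{N-1}$ be the curve parametrized by $W_\RR$.

The functional $\Lambda(h)=\sum_ih(z_i)-\sum_lh(w_l)$ satisfies
\[
\Lambda(f^2)=\sum_i\big(f(z_i)-\langle u_i,a(f)\rangle\big)^2\qquad\text{for }f\in W_\RR .
\]
Let $h$ be the sum of the squares of a basis of $U$. Since $\Lambda(h)=0$, every representation of $h$ as a sum of squares of elements of $W_\RR$ uses only elements of $U$. Evaluation at the $z_i$ shows that $\Sym^2U\to R_2$ is injective. So $h$ has a unique Gram matrix on $U$, which has rank $b$, and $\py(X)\ge b$.

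By~\eqref{eq:gap}, $g_c=\binom{c+1}2-\dim I_2=\dim R_2-(2N-1)$. Since $\dim R_2\le2(N+b)-1$, we get $g_c\le2b$. The last $t(X)$ increments of the gap vector add up to $\binom{t(X)+1}2$, and the others are nonnegative. Hence $t(X)<2\sqrt b$.

$(2)$ Let $X$ be parametrized by a generic real space of binary forms of degree $3m$ and of dimension $m+1$, with complexification $W$. Suppose that $\dim D(\varphi)\ge2$, and write $\varphi=a_1/a_2$ with coprime forms of degree $e\ge1$. Then $W$ contains the four products $a_ib_l$, for two independent forms $b_1,b_2$ of degree $3m-e$. The two pencils depend on $2(e-1)+2(3m-e-1)=6m-4$ parameters. The products span a space of dimension at least $3$, and containing a given such space imposes at least $6m$ conditions on $W$. So no such $\varphi$ exists for generic $W$, and $\sigma(X)=m-1$.

The general bound $\binom{\py+1}2\le\dim R_2$ (see~\cite{CLR} and~\cite[Section 2]{BSSV}) gives the remaining claims. Indeed, $\dim R_2$ is at most $6m+1$ for $X$, and at most $3(6m+1)$ for $X\times\PP^1$.
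\end{proof}

For matrices we may prescribe independent sets of zeros for the two diagonal entries. This replaces quadrics by bilinear relations, and the moduli count of Section~\S\ref{sec:degree} is no longer needed.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Put $p=\py(X\times\PP^1)$. We may assume $m>2p^2$. Let $U$ and $U'$ be the spaces of linear forms vanishing on two generic sets of $m-p$ real points of $X$. Choose real bases $u_0,\dots,u_p$ and $u'_0,\dots,u'_p$, and let $y,y'$ be coordinates on $\PP^1$. By the definition of $p$, we can write
\[
\sum_{i=0}^p(yu_i+y'u_i')^2=\sum_{l=1}^p(ya_l+y'a_l')^2\quad\text{on }X\times\PP^1 .
\]
The coefficients of $y^2$ and $y'^2$ show that $a_l\in U$ and $a'_l\in U'$. The coefficient of $yy'$ shows that a tensor of rank $p+1$ and a tensor of rank at most $p$ in $U\otimes U'$ have the same product on $X$. So multiplication is not injective on $U\otimes U'$.

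Fix $U$, and let $T\subseteq U\otimes W$ be the kernel of multiplication on $X$. Put $T_\Gamma=T\cap(U\otimes W_\Gamma)$, and let $T_\Gamma(x)\subseteq U$ be its image under evaluation of the second factor at $x$. Let $\alpha_i=\dim T_\Gamma(x)$ for generic $(\Gamma,x)\in X^i\times X$. The forms in $T_\Gamma(x)$ vanish at $x$, and real points are Zariski dense in $X$. With the previous paragraph, this gives
\[
p\ge\alpha_0\ge\alpha_1\ge\dots\ge\alpha_{m-p}\ge1 .
\]
Hence $\alpha_i=\alpha_{i+1}=:\alpha$ for some $i\ge m-2p$. For generic $\Gamma$ of cardinality $i$, the space $T_\Gamma(x)$ does not change when a generic point is added to $\Gamma$. It therefore does not change when one point of $\Gamma$ is exchanged, and so it equals a space $U_x$ independent of $\Gamma$.

Let $T'$ be the sum of those $T_\Gamma$, with $\Gamma\in X^i$, that have minimal dimension. As in Lemma~\ref{lem:descent}, evaluation at a generic point $x$ maps $T'$ onto $U_x$. Each of $i+1$ successive generic points imposes $\alpha$ conditions on $T'$, so $\dim T'\ge\alpha(i+1)$. Choose $U_0\subseteq U$ of codimension $\alpha-1$ that meets the generic $U_x$ in a line. Then $T''=T'\cap(U_0\otimes W)$ satisfies
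\[
\dim T''\ge\alpha(i+1)-(\alpha-1)(m+1)=m+1-\alpha(m-i)\ge m+1-2p^2 .
\]

Using a basis of $U_0$, write the elements of $T''$ as tuples $(\tau_1,\tau_2,\dots)$ of linear forms. By the choice of $U_0$, all these tuples are proportional over the function field of $X$. The entries of a nonzero tuple are not all proportional over $\CC$, because $T$ contains no tensor of rank one. After renumbering, $\varphi=\tau_2/\tau_1$ is therefore a nonconstant function, the same for all nonzero tuples. The map $\tau\mapsto\tau_1$ embeds $T''$ into $D(\varphi)$, and~\eqref{eq:sigma} gives $d+\sigma(X)\le2p^2$.
\end{proof}

\section{The possible gap vectors}\label{sec:possible}

\begin{proof}[Proof of Theorem~\ref{thm:possible}]
The condition is necessary by~\eqref{eq:gap} and Lemma~\ref{lem:strict}. The sequences satisfying it correspond to the subsets $\{\lambda_0,\dots,\lambda_{q-1}\}$ of $\{1,\dots,c\}$, so there are $2^c$ of them. It remains to realize each one.

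Taking the join with a smooth real plane cubic, in three new variables, preserves total reality and raises the codimension by one. It adds no quadrics and does not change the $\lambda_j$. For $q=0$ we take a join of $c$ such cubics. For $q\ge1$ it is enough to treat the case $c=\lambda_0$.

The numbers $\lambda_j-(q-j)$, for $0\le j<q$, are nonnegative and weakly decreasing. So there are integers $n_1,\dots,n_s\in\{1,\dots,q\}$, with $s=c-q$, such that
\begin{equation}\label{eq:columns}
\lambda_j=q-j+\#\{a:\ n_a>j\}\qquad(0\le j<q).
\end{equation}
Consider tuples $(x,y_1,\dots,y_s)$, where $x\in\CC^{q+2}$ and $y_a$ is a univariate polynomial of degree at most $q+2-n_a$. Let $X$ be the projective closure of the set of tuples for which there is $z\in\CC$ with
\[
x=(1,z,\dots,z^{q+1})\qquad\text{and}\qquad y_1(z)=\dots=y_s(z)=0 .
\]
This variety is irreducible, non-degenerate and totally real, and it has codimension $q+s=c$.

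The ideal of $X$ is homogeneous in each of the blocks $x,y_1,\dots,y_s$ separately. It contains no quadric in a single $y_a$. It contains no bilinear form in $y_a$ and $y_b$, because their resultant is irreducible of degree at least $4$. To describe the remaining quadrics, identify linear forms in $x$ with polynomials in $z$ of degree at most $q+1$.
\begin{itemize}
\item The quadrics in $x$ alone are those of the rational normal curve. As bilinear forms they are $(z-z')^2S(z,z')$, with $S$ symmetric of degree at most $q-1$ in each variable.
\item The bilinear forms in $x$ and $y_a$ that vanish on $X$ are $h_a(z)\,y_a(z)$, with $\deg h_a<n_a$.
\end{itemize}

The quadric given by $(S,h_1,\dots,h_s)$ is singular at the point of $X$ with data $(z_p,y_{1,p},\dots,y_{s,p})$ if and only if
\[
h_a(z_p)=0\ \text{ for all }a,\qquad\text{and}\qquad 2(z-z_p)^2S(z,z_p)=-\sum_ah_a(z)\,y_{a,p}(z).
\]
Impose these conditions at $j\le q$ points with distinct values $z_p$. The first set of conditions leaves $\sum_a\max(n_a-j,0)$ parameters for the $h_a$. Once it holds, the right-hand side of the second equation is divisible by $(z-z_p)^2$. That equation then prescribes $S(z,z_p)$ as a polynomial of degree at most $q-1$ that vanishes at all the other $z_{p'}$. These prescriptions are compatible with the symmetry of $S$, and they leave $\binom{q-j+1}2$ parameters. Thus
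\[
\dim I(Y_j)_2=\binom{q-j+1}2+\sum_a\max(n_a-j,0)\qquad(0\le j\le q).
\]
This vanishes for $j=q$, and its successive differences are the numbers~\eqref{eq:columns}.
\end{proof}

\begin{remark}
The last entry $g_c$, which is the quadratic deficiency of $X$, equals the sum of the elements of $\{1,\dots,c\}$ that do not occur among the $\lambda_j$. The tail length $t(X)$ is the number of these missing elements. For example, the vector $(0,\dots,0,1,2)$ singled out in~\cite{BIJV} occurs exactly when the only missing element is $2$, that is, exactly when the quadratic deficiency is $2$.
\end{remark}

\end{document}
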